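# Balanced valuations for signed graphs: the connectivity threshold for circular flows and the zero-sum 5-flow conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu proved that edge-connectivity $12p-1$, together with a necessary condition on the negative edges, gives a signed graph a circular $(2+1/p)$-flow. We show that $4p+2$ suffices, which is the exact threshold for every $p\ge5$. We also prove that every 5-regular graph has a zero-sum 5-flow, the last case of a conjecture of Akbari, Daemi, Hatami, Javanmard and Mehrabian. Finally, we obtain new cases of Bouchet's 6-flow conjecture. The proofs resemble Steffen's method of absorbing parity defects in the cut inequalities of a vertex valuation.

## 1. Introduction

Graphs are finite and may have loops and parallel edges. We write $\delta(U)$ for the set of edges with exactly one end in $U$.

A *signed graph* $G=(V,E)$ has positive and negative edges. An *orientation* assigns to each edge $e=vw$ a vector $a_e\in\mathbb Z^V$, equal to $\pm(\mathbf 1_v-\mathbf 1_w)$ if $e$ is positive and to $\pm(\mathbf 1_v+\mathbf 1_w)$ if $e$ is negative. Let $A$ be the matrix with columns $a_e$. A *flow* is a real vector $f$ with $Af=0$. It is a *circular $r$-flow* if $1\le|f_e|\le r-1$ for all $e$, and a *nowhere-zero $r$-flow* if it is also integral. The least $r$ for which a circular $r$-flow exists is $\Phi_c(G)$. The graph is *flow-admissible* if it has a nowhere-zero $r$-flow for some $r$.

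*Switching* at a vertex negates its row of $A$, and does not change the flows. A cycle is *negative* if it has an odd number of negative edges. A signed graph is *balanced* if it has no negative cycle, or equivalently if it can be switched to have no negative edge. The *frustration index* $\varepsilon(G)$ is the least number of negative edges over all switchings. It is also the least number of edges whose deletion leaves a balanced graph.

### 1.1 Circular flows

How much edge-connectivity forces $\Phi_c(G)\le2+1/p$? This is the signed version of Jaeger's circular flow problem. It is necessary that $\varepsilon(G)$ be even or at least $2p+1$. The following results are known.

- Raspaud and Zhu [16] proved $\Phi_c\le4$ for 4-edge-connected flow-admissible signed graphs, and $\Phi_c<4$ for 6-edge-connected ones.
- Zhu [22] proved that edge-connectivity $12p-1$ suffices under the necessary condition. For $p=1$, Wu, Ye, Zang and Zhang [19] reduced this to 8. See also the recent work of Lu, Miao, Tian and Zhang [13] on modulo orientations.
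- For unsigned graphs, the bound $6p$ of Lovász, Thomassen, Wu and Zhang [11] was recently lowered to $4p+2$ by Jafari [10]; see also Naserasr [14].
- Han, Li, Wu and Zhang [8] constructed, for each $p\ge5$, a $(4p+1)$-edge-connected unsigned graph with $\Phi_c>2+1/p$.

We show that the bound $4p+2$ holds for arbitrary signs.

**Theorem 1.** *Let $k\ge4$ be an integer, and let $G$ be a $k$-edge-connected signed graph with frustration index $\varepsilon$.*

*(a) If $\varepsilon$ is even or $\varepsilon\ge k/2$, then $\Phi_c(G)\le \dfrac{2k}{k-2}$.*

*(b) If $\varepsilon$ is odd and $3\le\varepsilon\le k/2$, then $\Phi_c(G)=\dfrac{2\varepsilon}{\varepsilon-1}$.*

The only omitted case is $\varepsilon=1$, in which $G$ is not flow-admissible.

**Corollary 2.** *A $(4p+2)$-edge-connected signed graph has a circular $(2+1/p)$-flow if and only if its frustration index is even or at least $2p+1$. For every $p\ge5$, the number $4p+2$ cannot be lowered, even if the frustration index is arbitrarily large.*

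Two more units of connectivity give an integral version. A *modulo $q$-orientation* is an orientation with $A\mathbf 1\equiv0\pmod q$.

**Corollary 3.** *Let $G$ be a $(4p+4)$-edge-connected signed graph whose frustration index is even or at least $2p+2$. Then $G$ has a flow with all values in $\{\pm p,\pm(p+1)\}$, and a modulo $(2p+1)$-orientation.*

### 1.2 Zero-sum flows

A *zero-sum $k$-flow* of a graph assigns values in $\{\pm1,\dots,\pm(k-1)\}$ to the edges so that the values at each vertex sum to zero. Equivalently, it is a nowhere-zero $k$-flow when all edges are negative.

Akbari, Daemi, Hatami, Javanmard and Mehrabian [1] conjectured that every $r$-regular graph with $r\ge3$ has a zero-sum 5-flow. Akbari, Ghareghani, Khosrovshahi and Zare [2] completed the proof for all $r\ne5$. For $r=5$, the best previous result known to me is the zero-sum 6-flow of Yang and Li [20].

**Theorem 4.** *Every 5-regular graph has a zero-sum 5-flow. Hence the zero-sum 5-flow conjecture is true.*

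The number 5 is best possible. Summing the vertex equations over one side of a bridge shows that the bridge has an even value. So a graph in which five bridges meet at a vertex of degree 5 has no zero-sum 4-flow.

### 1.3 Bouchet's conjecture

Bouchet [3] conjectured that every flow-admissible signed graph has a nowhere-zero 6-flow. The best general bound is 8, due to Echeverría and Henderschedt [5]. The conjecture is known for graphs with no two vertex-disjoint negative cycles [12], and for cyclically 5-edge-connected cubic graphs [15].

**Theorem 5.** *Let $G$ be a connected flow-admissible signed graph with no nowhere-zero 6-flow. Then $G$ has three pairwise disjoint vertex sets $U$, each containing a negative cycle and satisfying $|\delta(U)|\le4$. If $G$ is 3-edge-connected, it has six such sets.*

Thus Bouchet's conjecture holds for all signed graphs without three disjoint negative cycles, and for all 3-edge-connected ones without six.

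We do not prove Bouchet's conjecture in full. Nor do we determine the least connectivity in Corollary 2 for $p\le4$. Lowering it to $4p+1$ for $p=1$ or $p=2$ would imply Tutte's 3-flow or 5-flow conjecture, respectively.

### 1.4 Method

Steffen [17] constructs a flow after pairing the parity defects of a cubic graph by auxiliary edges. He keeps only the vertex valuation that this flow induces. He then checks the cut inequalities for that valuation in the original graph, where high connectivity pays for the defects.

Our proofs have a similar outline. We construct a vector $x$ that is a flow only modulo 1, and keep its valuation $b=Ax$. In a signed graph, the obstructions to realising $b$ by integers are parity defects. Each defect costs one unit, and the edges of the cut around it pay this cost. For Theorem 4 we also pair off bridges by auxiliary edges.

The parity inequalities are those of Edmonds and Johnson [7]. Matching and factor theorems were used to lift $\mathbb Z_6$-flows in [15] and [5].

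## 2. A cut criterion for signed valuations

Let $\ell,u\in\mathbb Z^E$ satisfy $\ell_e<u_e$ for all $e$, and let $x\in\mathbb R^E$ satisfy $\ell\le x\le u$. Suppose that
$$b=Ax\ \text{ is integral and }\ b(V)\ \text{ is even},\tag{1}$$
where $b(U)=\sum_{v\in U}b_v$. For $U\subseteq V$ put
$$\gamma(U)=\min\Big\{\sum_{e\in\delta(U)}|x_e-r_e|\ :\ r_e\in\{\ell_e,u_e\},\quad b(U)+\sum_{e\in\delta(U)}r_e\text{ is odd}\Big\},$$
with $\min\emptyset=\infty$. In particular $\gamma(\emptyset)=\gamma(V)=\infty$. Call $U$ *deficient* if $\gamma(U)<1$.

**Lemma 6.** *Every deficient set contains a negative cycle. If there is no $y\in\mathbb Z^E$ with $\ell\le y\le u$ and $Ay=b$, then there are pairwise disjoint deficient sets $U_1,\dots,U_m$ with*
$$\sum_{i=1}^m\big(1-\gamma(U_i)\big)\ge2.$$

We use Tutte's factor theorem [18], with loops counted twice. Let $K$ be a multigraph and $d:V(K)\to\mathbb Z_{\ge0}$. For disjoint $S,T\subseteq V(K)$, call a component $C$ of $K-S-T$ *odd* if $d(C)+e_K(C,T)$ is odd. Let $q(S,T)$ be the number of odd components, and put
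$$\eta(S,T)=d(S)-d(T)+\sum_{v\in T}\deg_{K-S}(v)-q(S,T).$$
Then $K$ has a spanning subgraph with degrees $d$ if and only if $\eta(S,T)\ge0$ for all $S,T$. Moreover, $\eta(S,T)\equiv d(V(K))\pmod2$.

*Proof of Lemma 6.* Suppose $G[U]$ is balanced. Switch so that all its edges are positive; this does not change $\gamma$. Then $b(U)=\sum_{e\in\delta(U)}\sigma_ex_e$ for some signs $\sigma_e$. For every $r$ allowed in the definition of $\gamma(U)$, the number $\sum\sigma_e(x_e-r_e)$ is an odd integer. Hence $\gamma(U)\ge1$.

For the second assertion, we first pass to a factor problem. Discard positive loops, whose columns are zero. Reorient each negative edge $vw$ so that $a_e=\mathbf 1_v+\mathbf 1_w$, negating its value and interval if necessary. Subdivide each positive edge, with $a_e=\mathbf 1_v-\mathbf 1_w$, by a new vertex $s$ with $b_s=0$. Give $vs$ the value $x_e$ and interval $[\ell_e,u_e]$. Give $sw$ the value $-x_e$ and interval $[-u_e,-\ell_e]$.

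Call the resulting graph $H$, and keep the notation $x,\ell,u$. The equations now say that the values at each vertex $v$ sum to $b_v$. Form $K$ by replacing each edge $e$ of $H$ by $u_e-\ell_e$ parallel edges, and set
$$d(v)=b_v-\sum_{e\ni v}\ell_e=\sum_{e\ni v}(x_e-\ell_e).$$
A spanning subgraph of $K$ with degrees $d$ would give the required $y$. Since $d(V(K))$ is even, there are $S,T$ with $\eta(S,T)\le-2$.

An edge $e$ of $H$ contributes the following amount to $d(S)-d(T)+\sum_{v\in T}\deg_{K-S}(v)$.

| Ends of $e$ | Contribution |
|---|---|
| both in $S$ | $2(x_e-\ell_e)$ |
| both in $T$ | $2(u_e-x_e)$ |
| one in $S$, one outside $S\cup T$ | $x_e-\ell_e$ |
| one in $T$, one outside $S\cup T$ | $u_e-x_e$ |
| any other position | $0$ |

For an odd component $C$, put $r_e=\ell_e$ on its edges to $S$ and $r_e=u_e$ on its edges to $T$. Oddness of $C$ says exactly that
$$b(C)+\sum_{e\in\delta_H(C)}r_e\ \text{ is odd}.\tag{2}$$
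Let $g(C)=\sum_{e\in\delta_H(C)}|x_e-r_e|$. All entries of the table are nonnegative, so $\sum_Cg(C)\le q(S,T)-2$, where the sum is over odd components. Therefore the odd components with $g(C)<1$ satisfy $\sum_C(1-g(C))\ge2$.

Fix such a $C$ and put $U=C\cap V$. It remains to show that $\gamma(U)\le g(C)$.

Suppose both edges at a subdivision vertex lie in $\delta_H(C)$. Their $x$-values sum to zero, so their $r$-values sum to an integer of absolute value at most $g(C)<1$. That sum is zero, and removing the pair preserves (2). After all such pairs are removed, the remaining edges of $\delta_H(C)$ correspond bijectively to those of $\delta_G(U)$, with the same values and intervals up to sign. Since $b(C)=b(U)$, we get $\gamma(U)\le g(C)$. ∎

## 3. Circular flows

### 3.1 A covering lemma

For unsigned incidence matrices, the next lemma is essentially Jafari's modular Nash-Williams theorem [10]. We need it for more general vectors, so we include a proof.

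**Lemma 7.** *Let $(a_e)_{e\in E}$ be integer vectors with rank function $\rho$, real span $W$ and integer span $\Lambda$. Let $k$ be a positive integer such that*
$$|E\setminus F|\ge\frac k2\big(\rho(E)-\rho(F)\big)\qquad\text{for all }F\subseteq E.\tag{3}$$
*Then for every $c\in W$ there is $z\in[-1/k,1/k]^E$ with $\sum_e z_ea_e\in c+\Lambda$.*

*Proof.* We may assume $W\neq\{0\}$. Edmonds' base packing theorem [6] says that a matroid with ground set $E'$ and rank function $\rho$ has $k$ disjoint bases if and only if $|E'\setminus F|\ge k(\rho(E')-\rho(F))$ for all $F\subseteq E'$. Apply it after duplicating every vector. By (3), there are $k$ bases that together use each $e\in E$ at most twice. The average $w$ of their indicator vectors satisfies $w_e\le2/k$.

Work in orthonormal coordinates on $W$. For $t\in\mathbb R^E$ put
$$L(t)=\sum_e\exp(t_e)\,a_ea_e^{\mathsf T},\qquad \Psi(t)=\log\det L(t)-w\cdot t.$$
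The matrix $L(t)$ is positive definite. By the Cauchy–Binet formula,
$$\det L(t)=\sum_BD_B^2\exp\Big(\sum_{e\in B}t_e\Big),$$
where $B$ ranges over the bases and $D_B\ne0$ is the determinant of $B$. Since $w\cdot t\le\max_B\sum_{e\in B}t_e$, the function $\Psi$ is bounded below.

Fix $\theta>0$. The function $\Psi(t)+\theta\sqrt{1+\|t\|^2}$ attains its minimum, and at a minimiser $\|\nabla\Psi\|\le\theta$. Take this $t$ and write $L=L(t)$. Computing the partial derivatives of $\Psi$ gives
$$\exp(t_e)\,a_e^{\mathsf T}L^{-1}a_e\le \frac2k+\theta\qquad(e\in E).\tag{4}$$

Since $\Lambda$ is discrete, some $v\in c+\Lambda$ minimises $v^{\mathsf T}L^{-1}v$. Comparing $v$ with $v+a_e$ and $v-a_e$ gives
$$|a_e^{\mathsf T}L^{-1}v|\le\tfrac12\,a_e^{\mathsf T}L^{-1}a_e.\tag{5}$$
Put $z_e=\exp(t_e)\,a_e^{\mathsf T}L^{-1}v$. Then $\sum_ez_ea_e=v$, and $|z_e|\le1/k+\theta/2$ by (4) and (5).

Let $\theta\to0$ and pass to a convergent subsequence of the vectors $z$. Since $c+\Lambda$ is closed, the limit has the required properties. ∎

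### 3.2 Proof of Theorem 1

**(a)** We first find an orientation and a vector $x$ satisfying (1) with
$$\frac12-\frac1k\le x_e\le\frac12+\frac1k\qquad(e\in E).\tag{6}$$
Every column of $A$ has even coordinate sum. So it suffices to find $z\in[-1/k,1/k]^E$ with $Az\in-\frac12A\mathbf 1+A\mathbb Z^E$, and to put $x=\frac12\mathbf 1+z$.

*Case 1: $\varepsilon\ge k/2$.* Take any orientation. The columns indexed by $F\subseteq E$ have rank $|V|-\beta(F)$, where $\beta(F)$ is the number of balanced components of $(V,F)$ [21]. As $G$ is connected and unbalanced, its columns span $\mathbb R^V$. Condition (3) therefore reads
$$|E\setminus F|\ge\frac k2\,\beta(F).$$
If $(V,F)$ has $j\ge2$ components, then at least $kj/2$ edges of $G$ join different components, and the inequality holds. If $(V,F)$ is connected and balanced, then $|E\setminus F|\ge\varepsilon\ge k/2$. If it is connected and unbalanced, then $\beta(F)=0$. So Lemma 7 applies with $c=-\frac12A\mathbf 1$.

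*Case 2: $\varepsilon$ is even and $\varepsilon<k/2$.* Switch so that the set $N$ of negative edges has size $\varepsilon$. Orient $N$ so that half of its columns have coordinate sum $2$ and half have sum $-2$. Then $c=-\frac12A\mathbf 1$ has coordinate sum zero.

Every partition of $V$ into $j\ge2$ parts is crossed by at least
$$kj/2-\varepsilon\ge k(j-1)/2$$
positive edges. Hence $G-N$ is connected, its columns span the space of vectors with coordinate sum zero, and they satisfy (3). Apply Lemma 7 to these columns, and put $z=0$ on $N$.

In both cases we have obtained $x$. Apply Lemma 6 with $\ell=0$ and $u=\mathbf 1$. Every nonempty proper subset $U$ of $V$ has $|\delta(U)|\ge k$. By (6),
$$\gamma(U)\ge k\Big(\frac12-\frac1k\Big)=\frac k2-1\ge1.$$
No set is deficient, so there is $y\in\{0,1\}^E$ with $Ay=Ax$. Then $f=x-y$ is a flow with
$$\frac12-\frac1k\le|f_e|\le\frac12+\frac1k\qquad(e\in E).\tag{7}$$
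Dividing by $\frac12-\frac1k$ gives a circular $\frac{2k}{k-2}$-flow.

**(b)** The upper bound is (a) with $2\varepsilon$ in place of $k$.

For the lower bound, switch so that there are $\varepsilon$ negative edges. Take a circular $r$-flow and reorient so that all its values are positive. Summing all vertex equations shows that the negative edges of column sum $2$ carry the same total value as those of column sum $-2$. One of these two classes has at most $(\varepsilon-1)/2$ edges, and the other has at least $(\varepsilon+1)/2$. Hence
$$(r-1)(\varepsilon-1)\ge\varepsilon+1,\tag{8}$$
which gives $r\ge2\varepsilon/(\varepsilon-1)$. ∎

### 3.3 Proofs of the corollaries

*Proof of Corollary 2.* Sufficiency is Theorem 1(a) with $k=4p+2$. Inequality (8) holds whenever $\varepsilon$ is odd. With $r=2+1/p$ it gives $\varepsilon\ge2p+1$, which proves necessity.

For $p\ge5$, take the $(4p+1)$-edge-connected graph of [8] with all edges positive, and add any number $m$ of negative loops at one vertex. The frustration index is $m$. In any flow the loops contribute zero in total, as we see by summing all vertex equations. So the flow restricts to a flow of the original graph, and $\Phi_c>2+1/p$. ∎

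*Proof of Corollary 3.* Put $k=4p+4$. Multiply the flow in (7) by $2p+1$ and reorient so that its values are positive. The resulting flow $x$ satisfies
$$p+\frac1k\le x_e\le p+1-\frac1k.$$
Apply Lemma 6 with $b=0$, $\ell_e=p$ and $u_e=p+1$. Every nonempty proper set $U$ has $\gamma(U)\ge k\cdot\frac1k=1$. So there is a flow with values in $\{p,p+1\}$.

Reverse the edges of value $p+1$. All values are now congruent to $p$ modulo $2p+1$. Since $p$ is invertible modulo $2p+1$, this orientation satisfies $A\mathbf 1\equiv0$. ∎

## 4. The zero-sum 5-flow conjecture

In this section every edge $e=vw$ has $a_e=\mathbf 1_v+\mathbf 1_w$. The next lemma is known [9], and it also follows at once from Lemma 6.

**Lemma 8.** *A connected 5-regular graph with at most four bridges has a 2-factor.*

*Proof.* Apply Lemma 6 with $x_e=2/5$, $\ell_e=0$ and $u_e=1$, so that $b_v=2$ for all $v$. In the definition of $\gamma(U)$, at least one $r_e$ equals 1. Hence
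$$\gamma(U)\ge\tfrac35+\tfrac25\big(|\delta(U)|-1\big).$$
A deficient set therefore has $|\delta(U)|=1$ and $1-\gamma(U)=2/5$.

If there is no 2-factor, there are at least five disjoint deficient sets. Two of them could share a bridge only if they were complementary, which is impossible here. So there are at least five bridges. ∎

Giving the value $-3$ to the edges of a 2-factor and $2$ to all other edges produces a zero-sum flow. Each of these values can be changed by $\pm1$ without leaving $\{\pm1,\dots,\pm4\}$. We use this slack to repair the parity defects at bridges.

A *half-edge* is an edge with only one end.

**Lemma 9.** *Let $B$ be a connected bridgeless graph, possibly a single vertex, with $h\ge1$ half-edges attached so that every vertex has degree 5. Fix a half-edge $e_0$ and a value $c\in\{\pm2,\pm4\}$. Then one can assign values in $\{\pm1,\dots,\pm4\}$ to the edges and in $\{\pm2,\pm4\}$ to the half-edges, so that $e_0$ has value $c$ and the sum at every vertex is zero.*

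*Proof.* Since all values may be negated, it suffices to obtain each of the absolute values 2 and 4 on $e_0$. Take two copies of $B$ and join each half-edge to its copy, forming an auxiliary edge. This gives a connected 5-regular graph $D$.

*Case 1: $h=1$.* The graph $D$ has exactly one bridge. By Lemma 8 it has a 2-factor, which necessarily avoids the bridge. Assign $-3$ to the factor and $2$ to the other edges, and restrict to $B$. This gives a solution in which $e_0$ has value 2.

Let $v$ be the end of $e_0$. Without its half-edge, $B$ has one vertex of degree 4 and all others of degree 5. So $B$ is not bipartite, since the degree sums of the two colour classes would differ modulo 5. Let $Q$ be an odd cycle of $B$, possibly a loop.

There is an odd closed trail through $v$. If $v\in V(Q)$, take $Q$. Otherwise, as $B$ is bridgeless, there are two edge-disjoint paths from $v$ to $Q$, each meeting $Q$ only at its last vertex. They can be closed to a trail along either arc of $Q$ between their ends. If the ends coincide, the two arcs are the empty arc and all of $Q$. The two resulting trails have lengths of different parity, so one is odd.

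Starting at $v$, add $-1,+1,\dots,-1$ along this trail. The sum at $v$ decreases by 2, and all other vertex sums are unchanged. Raising $e_0$ to 4 gives the second solution.

*Case 2: $h\ge2$.* Now $D$ is bridgeless. Subdivide the auxiliary edge corresponding to $e_0$ by a vertex $w$. Join $w$ to three new vertices, each carrying two loops. The resulting graph is 5-regular and has exactly three bridges, so it has a 2-factor by Lemma 8. This factor avoids the bridges, so it contains both other edges at $w$. Hence $D$ has a 2-factor containing the edge corresponding to $e_0$.

Assign $-3$ to this factor and $2$ to the other edges, and restrict to $B$. Let $T$ be the set of half-edges of value $-3$. Then $e_0\in T$. Also $|T|$ is even, because the auxiliary edges form an edge cut of $D$.

Pair the members of $T$ and join the ends of each pair by a path in $B$, allowing paths of length zero. Choose the pairing and the paths to have minimum total length. The paths are then edge-disjoint: if two shared an edge, deleting it from both and re-pairing their four ends would reduce the total length.

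Extend each path by its two half-edges, and add $+1$ and $-1$ alternately along it. All vertex sums are preserved. Each edge changes by at most 1, so its value lies in $\{1,2,3,-2,-3,-4\}$. Each member of $T$ becomes $-2$ or $-4$, and the other half-edges keep the value 2. The alternation may start with either sign at $e_0$, so both $-2$ and $-4$ can be obtained there. ∎

*Proof of Theorem 4.* We may assume that $G$ is connected. If $G$ is bridgeless, take a 2-factor from Lemma 8 and use the values $-3$ and $2$.

Otherwise, cut every bridge into two half-edges. Each resulting component satisfies the hypotheses of Lemma 9, and the bridges join the components in a tree. Root this tree, and apply Lemma 9 to the root with any choice of $e_0$ and $c$. Then proceed away from the root. When a component is reached, only the bridge to its parent has a value, and this value lies in $\{\pm2,\pm4\}$. Lemma 9 extends it over the component. The result is a zero-sum 5-flow of $G$.

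All other degrees $r\ge3$ are covered by [2]. ∎

## 5. Proof of Theorem 5

DeVos, Li, Lu, Luo, Zhang and Zhang [4, Theorem 1.3] proved that every flow-admissible signed graph has a nowhere-zero $\mathbb Z_2\times\mathbb Z_3$-flow in which the support of the $\mathbb Z_2$-component contains an even number of negative edges. Represent such a flow by $\psi\in\{1,\dots,5\}^E$. Then $A\psi\equiv0\pmod6$, and an even number of negative edges have odd value.

Put $x=\psi/6$ and $b=Ax\in\mathbb Z^V$. We have
$$6\,b(V)=2\sum_{e\text{ negative}}\pm\psi_e\equiv0\pmod4,$$
so (1) holds. If $y\in\{0,1\}^E$ satisfied $Ay=b$, then $\psi-6y$ would be a nowhere-zero 6-flow. So Lemma 6, with $\ell=0$ and $u=\mathbf 1$, gives disjoint deficient sets $U_1,\dots,U_m$ with $\sum_i(1-\gamma(U_i))\ge2$. Each of them contains a negative cycle.

Let $U$ be one of these sets. It is a nonempty proper subset of $V$, so $\delta(U)\ne\emptyset$. For a minimising $r$,
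$$6\gamma(U)=\sum_{e\in\delta(U)}|\psi_e-6r_e|.$$
Each term is a positive integer. The sum is even, because
$$\sum_{e\in\delta(U)}\psi_e\equiv6\,b(U)\equiv0\pmod2.$$
Since $\gamma(U)<1$, it follows that $6\gamma(U)\in\{2,4\}$ and $|\delta(U)|\le6\gamma(U)\le4$.

Thus $1-\gamma(U)\le2/3$, and $m\ge3$. If $G$ is 3-edge-connected, then $6\gamma(U)=4$. In that case $1-\gamma(U)=1/3$, and $m\ge6$. ∎
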